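\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{mainresult}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sCop}{\operatorname{sCop}}
\let\phi=\varphi

\begin{document}

\title[A linear-scale Halin theorem and strong cop numbers]{A linear-scale Halin theorem and the strong cop numbers of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive integer is the strong cop number of a finitely generated group. This solves a problem of Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche, and it contrasts with Lehner's theorem that the weak cop number of a group is $1$ or $\infty$.

We also prove a linear-scale analogue of the coarse grid theorem of Albrechtsen and Hamann, for quasi-transitive graphs with a one-ended asymptotic cone. As an application of this result and its method, we show that the strong cop number is $1$ or $\infty$ for groups that satisfy a law, are amenable, or have an at most quadratic Dehn function.
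\end{abstract}

\maketitle

\section{Introduction}

In the coarse cops and robber game of Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche \cite{LMR}, a team of cops with speed $\sigma$ and reach $\rho$ plays on a graph $G$ against a robber with speed $\psi$. The cops try to capture him, or at least to drive him out of a given ball for good. If they announce both $\sigma$ and $\rho$ before he chooses $\psi$, then the number of cops needed is the \emph{weak cop number}. If they may choose $\rho$ after learning $\psi$, it is the \emph{strong cop number} $\sCop(G)$ (see Section~\ref{sub:game}). Both are quasi-isometry invariants \cite{LMR}, and hence invariants of finitely generated groups.

Lehner \cite{Leh} showed that the weak cop number of a finitely generated group is always $1$ or $\infty$. Less is known about the strong cop number. It equals $1$ exactly for the hyperbolic groups \cite{LMR,AK,EGG}, and it is infinite for $\Z^2$ \cite{AK,EGG}. Appenzeller and Klinge \cite{AK} showed that it is $1$ or $\infty$ for every CAT(0) group. To our knowledge, the following problem has remained open.

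\begin{prob}[\cite{LMR}; see also \cite{AK}]\label{prob}
Is there a finitely generated group whose strong cop number is finite and greater than $1$?
\end{prob}

We show that in fact every value occurs.

\begin{mainresult}\label{main:values}
For every integer $m\geq 1$ there is a finitely generated group with strong cop number $m$.
\end{mainresult}

\noindent The groups are explicit. For $m=2$ we obtain
\[
\langle a,b,c,d \mid w_i(a,b)=w_i(c,d) \text{ for all } i\geq 14\rangle,
\quad\text{where}\quad w_i(a,b):=\prod_{j=2^i+1}^{2^{i+1}} ab^j .
\]

Why do the two cop numbers behave so differently? Albrechtsen and Hamann \cite{AH} proved that every one-ended, quasi-transitive, locally finite graph contains, for every $K$, a half-grid minor whose non-incident parts are at least $K$ apart. In the weak game the robber takes $K$ much larger than $\rho$, and then a speed high enough to cross a large finite part of this grid in one move. In the strong game he must fix his speed first. So he needs grids whose total length is \emph{linear} in $K$.

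It suffices for him to have the rows and columns of such grids, without any control over how they cross. We call these \emph{linear webs} (see Section~\ref{sub:webs}). Our second result finds them by carrying the argument of \cite{AH} over to asymptotic cones.

\begin{mainresult}\label{main:webs}
Let $G$ be a connected, quasi-transitive, locally finite graph. If some asymptotic cone of $G$ is one-ended, then $G$ has linear webs of every order. In particular, $\sCop(G)=\infty$.
\end{mainresult}

This indicates where to look for Theorem~\ref{main:values}. We need a non-hyperbolic group in which every large grid is very long compared with the distances between its parts. We use small cancellation groups whose relators are longer and longer subdivisions of one finite multigraph, and overlap in smaller and smaller proportions of their size.

Linear webs also rule out such examples in three large classes of groups.

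\begin{mainresult}\label{main:dichotomy}
Let $\Gamma$ be a finitely generated group that satisfies a non-trivial law, is amenable, or has an at most quadratic Dehn function. Then $\sCop(\Gamma)=\infty$ unless $\Gamma$ is hyperbolic.
\end{mainresult}

\noindent The third class contains all CAT(0) groups and all automatic groups, so this extends the dichotomy of \cite{AK}.

\subsection{More related work}

The idea that we take from \cite[Section~5]{AH} is the following. Move the tails of one geodesic ray back to its initial point. Either the resulting rays diverge, or one obtains a non-elliptic symmetry, and then there are periodic rays in successive layers around an orbit of that symmetry. One-endedness then links the rays. In a cone, disjoint compact sets correspond to sets at linear distance in the graph, so the same scheme yields linear webs. Cones need not be locally compact, and we have to replace the steps of \cite{AH} that use local finiteness.

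The robber's strategy on a web comes from the bramble of crosses in a grid, as in the game of Seymour and Thomas \cite{ST}. Strategies of a similar kind were used for the coarse game in \cite{AK,EGG}. The cops' strategy for Theorem~\ref{main:values} does not come from \cite{AH}. It relies on graphical small cancellation theory \cite{Gru,GS,Str}, and Lemma~\ref{lem:gate} is close to the contraction estimates of Arzhantseva, Cashen, Gruber and Hume \cite{ACGH}. Our choice of groups was guided by the small cancellation groups of Olshanskii, Osin and Sapir \cite{OOS} whose cones are trees of circles.

\subsection{How the paper is organised}

Section~\ref{sec:prelim} introduces the game, cones and webs. Theorem~\ref{main:webs} is proved in Section~\ref{sec:webs}, Theorem~\ref{main:values} in Section~\ref{sec:values}, and Theorem~\ref{main:dichotomy} in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

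\subsection{Walks, distances and balls}

We write $d$ for the distance in a connected graph or metric space, $B(x,r)$ for the closed ball of radius $r$ around $x$, and $|W|$ for the length of a walk $W$. A walk is \emph{non-backtracking} if no edge in it is immediately followed by its reverse. A \emph{geodesic} is a shortest path. A graph is \emph{quasi-transitive} if its vertices form finitely many orbits under its automorphism group. Geometric notions for a finitely generated group refer to a locally finite Cayley graph.

\subsection{The game}\label{sub:game}

Fix a connected graph $G$, a vertex $v$, and positive integers $n,\sigma,\psi,\rho,R$. First $n$ cops choose their initial vertices, and then the robber chooses his. In every round the cops take a turn, in which each of them walks along at most $\sigma$ edges. Then the robber takes a turn, in which he walks along at most $\psi$ edges. Both sides see all moves. The robber is \emph{captured} if he is ever within distance $\rho$ of a cop, also in the middle of his walk. The cops win if he is captured or, from some round on, stays outside $B(v,R)$.

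The \emph{strong cop number} $\sCop(G)$ is the least $n$ such that
\[
\exists\sigma\ \forall\psi\ \exists\rho\ \forall R:\quad n \text{ cops have a winning strategy},
\]
and it is $\infty$ if there is no such $n$. It does not depend on $v$.

\subsection{Asymptotic cones}

Let $\omega$ be a non-principal ultrafilter on $\N$, let $o$ be a vertex of $G$, and let $s_n\to\infty$. The \emph{asymptotic cone} $Y$ of $G$ for these data consists of the sequences $(x_n)$ of vertices with $d(o,x_n)/s_n$ bounded. The distance between $(x_n)$ and $(y_n)$ is $\lim_\omega d(x_n,y_n)/s_n$, and sequences at distance $0$ are identified. The space $Y$ is geodesic. If $G$ is quasi-transitive, then the isometries induced by sequences of automorphisms act transitively on $Y$. See \cite[Section~3]{DS} for these facts.

A \emph{path} in $Y$ is a continuous image of a compact interval. A \emph{ray} in $Y$ is a continuous map $[0,\infty)\to Y$ that eventually stays outside every bounded set. Neither has to be injective. We call $Y$ \emph{one-ended} if it is unbounded and for every $r$ there is an $r'$ such that any two points outside $B(o,r')$ are joined by a path that avoids $B(o,r)$.

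\subsection{Linear webs}\label{sub:webs}

A \emph{$K$-fat web of order $N$} in $G$ consists of finite connected subgraphs $A_1,\dots,A_N$, its \emph{rows}, and $B_1,\dots,B_N$, its \emph{columns}, such that every row meets every column and
\[
d(A_i,A_j)\geq K \quad\text{and}\quad d(B_i,B_j)\geq K\quad\text{for all } i\neq j.
\]
We say that $G$ has \emph{linear webs of order $N$} if there is a $\lambda\in\N$ such that, for arbitrarily large $K$, it contains a $K$-fat web of order $N$ with at most $\lambda K$ edges.

\begin{prop}\label{prop:robber}
If $G$ has linear webs of order $N$, then $\sCop(G)\geq N$.
\end{prop}

\begin{proof}
Suppose that there are fewer than $N$ cops. Given $\sigma$, the robber chooses $\psi:=16\lambda\sigma$. Given $\rho$, he takes a $K$-fat web of order $N$ with at most $\lambda K$ edges, where $K>\max\{4\rho,8\sigma\}$, and chooses $R$ so that $B(v,R)$ contains it. Call a row or column \emph{free} if all cops are at distance at least $K/2$ from it. Each cop is closer than that to at most one row and at most one column. So there is always a free row and a free column.

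The robber starts on a free row and plays in periods of $\tau:=\lfloor K/(8\sigma)\rfloor$ turns. At the start of a period he stands on a row $A$ that was free at most $\tau$ turns ago. He selects a free column $B$ and a free row $A'$, and walks to $A'$ within $A\cup B$. He arrives within the period, since $\psi\tau\geq\lambda K$. Throughout the period all cops are at distance at least $K/2-2\tau\sigma\geq K/4>\rho$ from $A\cup B\cup A'$.
\end{proof}

A \emph{web of order $N$} in a cone consists of $N$ pairwise disjoint paths, the rows, and $N$ pairwise disjoint paths, the columns, such that every row meets every column.

\begin{prop}\label{prop:lift}
If an asymptotic cone of $G$ contains a web of order $N$, then $G$ has linear webs of order $N$.
\end{prop}

\begin{proof}
By compactness there is a $\delta>0$ such that distinct rows, and also distinct columns, are at least $\delta$ apart. Fix a common point of each row and each column. On every row and column choose a finite sequence of points, including its chosen common points, with consecutive distances less than $\delta/8$. Let $M$ be the total number of terms, and represent each point by a sequence of vertices.

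For $\omega$-almost all $n$, the $n$-th representatives of consecutive points are at most $\delta s_n/8$ apart, while those of points on distinct rows, or on distinct columns, are at least $3\delta s_n/4$ apart. Joining consecutive representatives by geodesics gives a $(\delta s_n/2)$-fat web with at most $M\delta s_n/8$ edges.
\end{proof}

\section{Linear webs in graphs with a one-ended cone}\label{sec:webs}

Throughout this section, $G$ is as in Theorem~\ref{main:webs} and $Y$ is a one-ended asymptotic cone of $G$. The main work lies in the following lemma.

\begin{lem}\label{lem:rays}
For every $N\in\N$ there are $N$ pairwise disjoint rays in $Y$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main:webs} given Lemma~\ref{lem:rays}]
Take $N$ disjoint rays. We choose $N$ columns recursively. The columns chosen so far lie in some ball $B(o,r)$. Every ray has points arbitrarily far from $o$, so by one-endedness some path outside $B(o,r)$ meets all $N$ rays. This path is the next column. As rows we take initial segments of the rays that are long enough to meet all columns. Now apply Propositions~\ref{prop:lift} and~\ref{prop:robber}.
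\end{proof}

As $G$ is infinite and locally finite, it contains a geodesic ray. Hence so does $Y$, say $\gamma\colon[0,\infty)\to Y$ with $\gamma(0)=o$. Its Busemann function
\[
h(y):=\lim_{t\to\infty}\bigl(d(y,\gamma(t))-t\bigr)
\]
is $1$-Lipschitz. Call an isometry $\phi$ of $Y$ a \emph{shift} if $h\circ\phi=h-\delta$ for some $\delta>0$. Shifts take the role that non-elliptic automorphisms have in \cite{AH}.

\subsection{No isometry is a shift}

This case follows \cite[Lemmas~5.5 and~5.6]{AH}.

\begin{proof}[Proof of Lemma~\ref{lem:rays} if there is no shift]
For $k=1,\dots,N$ choose an isometry $\phi_k$ with $\phi_k(o)=\gamma(k)$, and set $\gamma_k(t):=\phi_k^{-1}(\gamma(k+t))$. These are geodesic rays starting at $o$. Suppose that $\gamma_k$ and $\gamma_\ell$, where $k<\ell$, do not have disjoint tails. Then $\gamma_k(t_j)=\gamma_\ell(t_j)$ for some sequence $t_j\to\infty$. So $\phi:=\phi_\ell\phi_k^{-1}$ maps $\gamma(k+t_j)$ to $\gamma(\ell+t_j)$, and for all $y\in Y$ we get
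\[
h(\phi(y))=\lim_{j\to\infty}\bigl(d(y,\gamma(k+t_j))-\ell-t_j\bigr)=h(y)-(\ell-k).
\]
Thus $\phi$ is a shift, a contradiction. Hence the $\gamma_k$ have pairwise disjoint tails.
\end{proof}

\subsection{Some isometry is a shift}

Let $h\circ\phi=h-\delta$ with $\delta>0$. Put $a_j:=\phi^j(o)$ for $j\in\Z$, and $f(y):=\min_j d(y,a_j)$. The minimum exists because $d(o,a_j)\geq|j|\delta$. The function $f$ is continuous and $\phi$-invariant.

\begin{lem}\label{lem:normal}
There is a ray $S$ in $Y$ with $f(S(t))\geq t-2$ for all $t$.
\end{lem}

\begin{proof}
The set $h^{-1}(0)$ meets every path from $a_j$ to $a_{-j}$. If $f$ were bounded, then this set would be bounded too, since $h(a_j)=-j\delta$. That would contradict one-endedness, so $f$ is unbounded.

Given $k\in\N$, take a point $y$ with $f(y)\geq k$. After applying a power of $\phi$ we have $f(y)=d(y,o)$. The point $y_k$ at distance $k$ from $o$ on a geodesic to $y$ then satisfies $f(y_k)=k$.

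Represent $y_k$ by $(y_{k,n})_n$ and $a_j$ by $(a_{j,n})_n$. Let $k(n)$ be the largest $k\leq n$ such that
\[
d(y_{k,n},a_{0,n})\leq(k+1)s_n\quad\text{and}\quad d(y_{k,n},a_{j,n})\geq(k-1)s_n\ \text{ for all } |j|\leq k,
\]
or $0$ if there is none. Each fixed $k$ qualifies for $\omega$-almost all $n$, so $\lim_\omega k(n)=\infty$. Geodesics in $G$ from $a_{0,n}$ to $y_{k(n),n}$ therefore define a geodesic ray $S$ in $Y$. The triangle inequality gives $d(S(t),a_j)\geq t-2$ for all $t$ and $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rays} if there is a shift]
For $K\geq0$ let $U_K$ be the path component of $\{f>K\}$ that contains a tail of $S$. If for some $K$ the components $\phi^n(U_K)$, $n\in\Z$, are pairwise distinct, then the rays $\phi^n\circ S$ have pairwise disjoint tails, and we are done.

Otherwise we argue as in \cite[Lemma~5.4]{AH}. For every $K$ there is an $n\geq1$ with $\phi^n(U_K)=U_K$. Take a path $P$ in $U_K$ from some point $y$ to $\phi^n(y)$. The concatenation of $P,\phi^n(P),\phi^{2n}(P),\dots$ is a ray, because $h$ tends to $-\infty$ along it. On this ray $K<f\leq\max_P f$. Repeating the construction with $\max_Pf$ in place of $K$, and so on, we obtain infinitely many disjoint rays.
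\end{proof}

\section{Groups with prescribed strong cop number}\label{sec:values}

We now prove Theorem~\ref{main:values}. Hyperbolic groups cover the case $m=1$, so fix $m\geq2$.

\subsection{The groups}

Let $M$ be the multigraph with $m$ vertices and $m$ parallel edges between any two of them, oriented arbitrarily. We use two generators $a_e,b_e$ for each edge $e$ of $M$. For $i\geq14$ let $w_i$ be the word from the introduction. Its length $L_i$ is at least $4^i$. Obtain $\Theta_i$ from $M$ by replacing every edge $e$ with a directed path labelled $w_i(a_e,b_e)$. We call these paths \emph{branch paths} and their ends \emph{branch vertices}. The graph $\Theta_i$ has girth $2L_i$ and diameter at most $2L_i$.

Let $\Lambda$ be the disjoint union of the $\Theta_i$. Let $\Gamma_m$ be the group on the above generators whose relators are the labels of the cycles of $\Lambda$, and let $G$ be its Cayley graph. Theorem~\ref{main:values} follows from the next statement.

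\begin{thm}\label{thm:exact}
$\sCop(G)=m$.
\end{thm}

Non-backtracking walks in $\Lambda$ have reduced labels, so a walk is determined by its label and any one of its vertices together with its position. A \emph{piece} is a non-backtracking walk in $\Lambda$ whose label can also be read from a different initial vertex. A word $a_eb_e^ja_e$ occurs at most once in $\Lambda$, so no piece contains it or its inverse. A piece in $\Theta_i$ therefore consists of at most two subpaths of branch paths, each of length at most $2^{i+2}+1$. Thus its length is at most $p_i:=2^{i+4}$. Note that
\begin{equation}\label{eq:ratio}
L_i\geq1000\,p_i\quad\text{for all } i\geq 14,\qquad\text{and}\qquad L_i/p_i\to\infty .
\end{equation}

In particular, $\Lambda$ satisfies the graphical $C'(1/6)$ condition: every piece on a cycle $C$ is shorter than $|C|/6$. Under this condition every label-preserving map $\Theta_i\to G$ is an isometric embedding with convex image \cite[Lemma~2.15]{GS}. Here \emph{convex} means that the image contains all geodesics between its vertices. We call such an image $\Theta$ a \emph{cell}, and write $L(\Theta):=L_i$ and $p(\Theta):=p_i$. When the cell is clear we just write $L$ and $p$.

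Two label-preserving maps $\Theta_i\to G$ that agree in one vertex coincide. Hence
\begin{equation}\label{eq:piece}
\parbox{0.8\textwidth}{\emph{a non-backtracking walk that lies in two distinct cells $\Theta,\Theta'$ has length at most $\min\{p(\Theta),p(\Theta')\}$.}}
\end{equation}

\subsection{The robber wins against $m-1$ cops}

The cells serve the robber in the same way as linear webs.

\begin{lem}\label{lem:lower}
$\sCop(G)\geq m$.
\end{lem}

\begin{proof}
Suppose that there are at most $m-1$ cops. Given $\sigma$, the robber chooses $\psi:=100\sigma$. Given $\rho$, he chooses a cell with $L>100(\sigma+\rho)$, and $R$ so that $B(v,R)$ contains it. Its branch vertices are $L$ apart, so at any time one of them is at distance at least $L/2$ from all cops. He starts at such a vertex.

Suppose that it is his turn and that he is on a branch vertex $u$ at distance at least $L/4$ from all cops. Let $w$ be a branch vertex at distance at least $L/2$ from all cops. If $w=u$, he waits for one round.

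Otherwise consider the $m$ branch paths between $u$ and $w$. A cop within $L/20$ of two of them would, by convexity, be within $3L/20$ of $u$ or $w$, which is impossible. So one of these paths is at distance more than $L/20$ from all cops, and the robber runs along it. Until his first turn after reaching $w$, each cop moves at most $L/100+\sigma<L/50$. Since $L/20-L/50>\rho$, he is not captured. He is then again at distance at least $L/4$ from all cops.
\end{proof}

\subsection{Taut walks and gates}

A non-backtracking walk in $G$ is \emph{taut} if each of its subwalks that runs along a cycle $C$ of a cell has length at most $\frac34|C|$. Geodesics are taut.

We use two published facts about van Kampen diagrams; both are also presented in \cite{GS}. An \emph{arc} of a diagram is a maximal path whose inner vertices have degree $2$.

\begin{enumerate}[label=(D\arabic*)]
\item Under the graphical $C'(1/6)$ condition, every cycle of $G$ bounds a disc diagram whose faces are labelled by cycles of $\Lambda$ and whose interior arcs are labelled by pieces \cite[Lemma~2.13]{Gru}.
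\item Let the boundary of a diagram homeomorphic to a disc be divided into two sides. Suppose that every interior face has at least seven arcs, and that every face whose only exterior arc lies within one side has at least four interior arcs. Then the diagram is a \emph{ladder}: a single face, or a chain of faces in which consecutive faces share one arc, which joins the two sides \cite[Theorem~43]{Str}.
\end{enumerate}

\begin{lem}\label{lem:taut}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Every taut walk is a path.
\item If two taut $x$--$y$ paths have different first edges, then some cell $\Theta$ contains an initial segment of length at least $\frac25L(\Theta)$ of each of them.
\item Every taut $x$--$y$ path has length at most $4d(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that two taut paths $P,Q$ with the same ends form a cycle, and take a diagram as in (D1). Its faces map to cycles of cells. By \eqref{eq:ratio} and tautness, each face of the two kinds named in (D2) has at least $500$ interior arcs. So the diagram is a ladder. Thus $P=P_1\dots P_k$ and $Q=Q_1\dots Q_k$, where $P_j$ and $Q_j$ together cover all but at most $2p$ edges of a cycle $C_j$ in some cell. By tautness,
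\begin{equation}\label{eq:ladder}
\tfrac15|C_j|\leq\tfrac14|C_j|-2p\leq|P_j|,|Q_j|\leq\tfrac34|C_j| .
\end{equation}

(i) Otherwise some taut walk $Z$ runs once around a cycle. Split $Z$ at a second vertex into $P$ and $Q$. The face of the ladder at this second vertex has all but at most $2p$ of its edges on one subwalk of $Z$, which contradicts tautness.

(ii) Follow the first path until it meets the second again, and apply \eqref{eq:ladder} with $j=1$ to the resulting cycle. Recall that $|C_1|\geq2L$.

(iii) Compare the path with a geodesic. Up to the first vertex after $x$ at which it meets the geodesic, the two either share an edge or form a cycle. In the second case \eqref{eq:ladder} bounds the ratio of their lengths by $4$. Now use induction on $d(x,y)$.
\end{proof}

A vertex $x$ of a cell $\Theta$ is a \emph{gate} of a vertex $r$ in $\Theta$ if some geodesic from $x$ to $r$ meets $\Theta$ only in $x$. On any geodesic from a vertex of $\Theta$ to $r$, the last vertex in $\Theta$ is a gate. Gates need not be unique, and they can jump when $r$ moves. The next lemma shows that such jumps are caused by other cells.

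\begin{lem}\label{lem:gate}
Let $x\neq x'$ be gates in $\Theta$ of $r$ and $r'$, respectively, and suppose that $d(x,r)>4d(r,r')$. Let $I$ be a geodesic from $x'$ to $x$. Then some cell $\Theta'\neq\Theta$ contains $I$, and $r'$ has a gate in $\Theta'$ at distance at least $\frac25L(\Theta')$ from $x'$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be geodesics witnessing that $x$ and $x'$ are gates. Choose $y\in A$ so as to minimise $\frac12d(x,y)+d(y,r')$. Comparing $y$ with $r$, and using $d(y,r')\geq d(y,r)-d(r,r')$, we find $d(y,r)\leq4d(r,r')$. So $y\neq x$. Let $W$ follow $A$ from $x$ to $y$ and then a geodesic to $r'$. By the choice of $y$, this walk is non-backtracking.

Suppose that a subwalk of $W$ runs along a cycle $C$, with $s$ edges before $y$ and $t$ edges after $y$. Then $s,t\leq|C|/2$, and its first vertex is at distance at most $(|C|-s-t)+(d(y,r')-t)$ from $r'$. The choice of $y$ gives $\frac32s+2t\leq|C|$. Hence every subwalk of $W$ along a cycle $C$ has length at most $\frac23|C|$.

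The path $I$ lies in $\Theta$, and the first edge of $W$ does not. So $IW$ is non-backtracking, and it is taut by \eqref{eq:piece}. In particular $x'\neq r'$, so $A'$ has a first edge, and this edge is not in $\Theta$. Apply Lemma~\ref{lem:taut}(ii) to $IW$ and $A'$. The resulting cell $\Theta'$ differs from $\Theta$. By \eqref{eq:piece}, the initial segment of $IW$ that it contains cannot end inside $I$. Finally, the last vertex of $A'$ in $\Theta'$ is the required gate.
\end{proof}

\begin{cor}\label{cor:gate}
Let $x$ and $x'$ be gates in $\Theta$ of $r$ and $r'$, respectively.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $d(x,x')\leq\max\{p,9d(r,r')\}$. In particular, $d(x,x')\leq p$ if $d(r,r')\leq1$.
\item If $d(r,\Theta)>4d(r,r')$, then $d(x,x')\leq p$.
\item Let $d(r,r')\leq1$, and let $c$ be an inner vertex of an $x$--$x'$ geodesic with $d(c,r')>13$. Then $c$ lies in a cell $\Theta'\neq\Theta$ in which every gate of $r'$ is at distance at least $L(\Theta')/3$ from $c$.
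\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $x\neq x'$. If $d(x,r)$ and $d(x',r')$ are both at most $4d(r,r')$, then $d(x,x')\leq9d(r,r')$. The hypotheses of (ii) and of (iii) each exclude this case. Otherwise Lemma~\ref{lem:gate} applies, possibly with the roles of $r$ and $r'$ exchanged. It yields a cell $\Theta'$, and $d(x,x')\leq\min\{p(\Theta),p(\Theta')\}$ by \eqref{eq:piece}. This proves (i) and (ii). For (iii), apply (i) in $\Theta'$: every gate of $r'$ in $\Theta'$ is at distance at least $\frac25L(\Theta')-2p(\Theta')\geq L(\Theta')/3$ from $c$.
\end{proof}

\subsection{Trails}

Here is an outline of the cops' strategy. One cop, the leader, walks towards the robber and records his route. When the robber could use a cell to get around him, he stops to guard the place where the route enters that cell, and calls the others. Together they chase a gate of the robber within the cell. The cop who catches it becomes the new leader. The recorded route keeps growing, and it can always be extended to a taut walk that ends at the robber. This forces the robber away from $v$.

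We first describe the routes that will occur. A \emph{trail} is a non-backtracking walk $T$ starting at $v$, divided into consecutive subwalks called \emph{links} and \emph{blocks}. A link is a single edge. A block $I$ comes with a cell $\Theta_I$, and is a geodesic in $\Theta_I$ of length greater than $p(\Theta_I)$. We require the following.
\begin{enumerate}[label=(T\arabic*)]
\item The edge immediately before a block $I$, if there is one, is not in $\Theta_I$.
\item A link immediately after a block $I$ is not in $\Theta_I$.
\item No cell $\Theta$ contains a subwalk of $T$ of length $3p(\Theta)+1$ that ends with a link.
\end{enumerate}
If $T$ ends with a block $I$, then we call $\Theta_I$ \emph{spent}. An edge $e$ at the end of $T$ \emph{continues} $T$ if $Te$ is non-backtracking and $e$ is not in the spent cell, if there is one.

\begin{lem}\label{lem:trail}
Let $T$ be a trail.
\begin{enumerate}[label=\rm(\roman*)]
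\item If $\Theta$ is a cell that is not spent, then every terminal subwalk $J$ of $T$ in $\Theta$ has length at most $3p(\Theta)$, and contains at most $p(\Theta_I)$ edges of the last block $I$.
\item Let $Q$ be a geodesic from the end of $T$ to a vertex $r$. If $Q$ is trivial or its first edge continues $T$, then $|T|\leq4d(v,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $T$ ends with a link, then the first claim follows from (T3). If it ends with a block, then by \eqref{eq:piece} the walk $J$ is a proper part of that block and $|J|\leq p(\Theta)$. The second claim follows from \eqref{eq:piece} if $\Theta\neq\Theta_I$. If $\Theta=\Theta_I$, then $I$ is followed by a link, and the claim follows from (T2).

(ii) By Lemma~\ref{lem:taut} it suffices to show that $TQ$ is taut. Let $J$ be a subwalk along a cycle $C$ of a cell $\Theta$. If $J$ lies in $Q$, then $|J|\leq|C|/2$. If $J$ has edges in both $T$ and $Q$, then $\Theta$ is not spent, and $|J|\leq|C|/2+3p$ by (i).

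Now let $J$ lie in $T$. By (T3), deleting its first $3p$ edges removes all its links. By \eqref{eq:piece}, a block with a cell other than $\Theta$ can only overlap the remainder at one of its two ends, in at most $p$ edges. Delete these edges too. What is left lies in a single block by (T1), so it is a geodesic. Hence $|J|\leq|C|/2+5p\leq\frac34|C|$.
\end{proof}

\subsection{A winning strategy for $m$ cops}

The cops choose $\sigma:=1$. Given $\psi$, call an index $i$ \emph{small} if $63p_i\psi>L_i/50$. By \eqref{eq:ratio} there are only finitely many small indices. The cops choose $\rho\geq13$ such that
\begin{equation}\label{eq:rho}
\rho\geq2L_i+28p_i\psi\quad\text{for all small } i .
\end{equation}

We may assume that the robber is never captured, so his current vertex $r$ is always more than $\rho$ away from every cop. We split his turns into single steps. The cops move only in their own turns, but they update their records after each of his steps too.

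They record a trail $T$ and a \emph{leader}. Initially all cops are at $v$, any one of them is the leader, and $T$ is trivial. There are two modes of play, beginning with a pursuit.

\subsubsection*{Pursuit}

The leader stands at the last vertex $c$ of $T$. The cops also record an edge $e$ that continues $T$ and is the first edge of a geodesic from $c$ to $r$. As soon as one of the following holds, a siege of $\Theta$ begins, with initial gate $s$.
\begin{enumerate}[label=(\alph*)]
\item Some cell $\Theta$ contains $c$ and a gate $s$ of $r$ with $d(c,s)\geq L(\Theta)/3$.
\item Condition (a) fails, and some cell $\Theta$ contains $e$ and a terminal subwalk of $T$ of length $3p(\Theta)$. In this case, $s$ is the last vertex in $\Theta$ of a $c$--$r$ geodesic starting with $e$.
\end{enumerate}
In neither case is $\Theta$ spent. Indeed, a spent cell does not contain $e$. So by convexity $c$ is a gate of $r$ in that cell, and all other gates are within $p$ of $c$ by Corollary~\ref{cor:gate}(i).

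While (a) and (b) both fail, the leader uses each turn to move along $e$, and the other cops wait. The edge $e$ is appended to $T$ as a link, and the next edge of the geodesic replaces $e$. Then $T$ is still a trail.

When the robber steps from $r$ to $r'$, the cops can keep $e$. To see this, suppose that some $c$--$r'$ geodesic starts with another edge. By adding the edge $r'r$, or deleting its last edge if that is $rr'$, we obtain a taut $c$--$r$ path that does not start with $e$. By Lemma~\ref{lem:taut}(ii), condition (a) then held before the step, a contradiction.

\subsubsection*{Siege of $\Theta$}

Delete from $T$ its longest terminal subwalk in $\Theta$, and let $a$ be the new last vertex of $T$. By Lemma~\ref{lem:trail}(i), the leader is in
\[
B:=\Theta\cap B(a,3p).
\]
Place a token, the \emph{shadow}, on $s$. After each step of the robber, choose a gate in $\Theta$ of his new vertex, and slide the shadow to it edge by edge along a geodesic. This geodesic lies in $\Theta$ and has length at most $p$. The siege ends as soon as the shadow and a cop occupy the same vertex, even in the middle of a slide.

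\begin{lem}\label{lem:siege}
The cops can play so that the siege ends after finitely many rounds and the shadow is always at distance at least $3p$ from $a$.
\end{lem}

\begin{proof}
The leader will stay in $\Theta$. We first show that the shadow is slow:
\begin{equation}\label{eq:slow}
\parbox{0.8\textwidth}{\emph{any two vertices visited by the shadow during a period with at most $6p$ turns of the cops are at most $L/20$ apart.}}
\end{equation}
The robber's turns that meet such a period comprise at most $(6p+1)\psi\leq7p\psi$ steps. If the index of $\Theta$ is not small, then the corresponding gates are at most $63p\psi\leq L/50$ apart by Corollary~\ref{cor:gate}(i). If it is small, then $d(r,\Theta)>\rho-2L\geq28p\psi$ by \eqref{eq:rho}, so they are at most $p$ apart by Corollary~\ref{cor:gate}(ii). The vertices passed during slides add at most $2p$. This proves \eqref{eq:slow}.

Since $\Theta$ has girth $2L$, its vertices at distance less than $L$ from $a$ induce a tree. For $z\in\Theta$ with $3p\leq d(a,z)<L$, let the \emph{post} of $z$ be the vertex at distance $3p$ from $a$ on the $a$--$z$ geodesic. The post is constant along every walk on which it is defined. Until further notice the leader \emph{guards} $B$: in each turn he steps within $B$ towards the post of the shadow, unless this is undefined or he is already there.

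Initially the shadow is outside $B$. In case (a) it is at distance at least $L/3-3p$ from $a$. In case (b) the deleted subwalk has length exactly $3p$. Together with the geodesic from $c$ to $s$ that starts with $e$, it forms a non-backtracking walk in $\Theta$ of length less than $L$. So in this case $s\notin B$, and the leader starts at the post of $s$.

We claim that, up to and including the first visit of the shadow to $B$,
\begin{equation}\label{eq:guard}
\text{\emph{whenever the shadow is within $L/4$ of $a$, the leader is at its post.}}
\end{equation}
Consider such a moment, and the period that goes back $6p$ turns of the cops, or to the start of the siege if there have been fewer. By \eqref{eq:slow}, the shadow was within $L/4+L/20<L/3-3p$ of $a$ throughout this period, so its post did not change. If there were $6p$ turns, then the leader has reached the post, because $B$ has diameter at most $6p$. Otherwise the siege began with case (b), and he has been there all along. This proves \eqref{eq:guard}. In particular, the shadow cannot reach $B$ without meeting the leader at distance $3p$ from $a$.

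It remains to end the siege. Suppose first that $B$ contains a branch vertex. The other $m-1$ cops walk to the other $m-1$ branch vertices. The shadow is now confined to a subpath of a branch path. This subpath is bounded at one end by one of these cops, and at the other end by another cop or by $B$. The first cop walks along it, and the siege ends.

Now suppose that $B$ contains no branch vertex. Then $B$ is a path inside a branch path, with ends $b$ and $b'$, say. A second cop walks to $b'$ and waits there. After that, the leader stops guarding and walks to $b$, which takes at most $6p$ turns. Suppose that the shadow reaches $b$ during this time. Then by \eqref{eq:slow} it was within $L/4$ of $a$, and had post $b$, when the leader set out. So the leader was already at $b$ by \eqref{eq:guard}, and the siege ends.

Otherwise the two cops now stand at $b$ and $b'$. They walk outwards to the two ends of their branch path, and the shadow is never between them. The remaining $m-2$ cops occupy the remaining branch vertices. If the siege has not yet ended, then the shadow is inside another branch path, with a cop at each end. One of these two walks to the other.
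\end{proof}

Suppose that the siege ends at the vertex $c$. The cop at $c$ becomes the leader, and an $a$--$c$ geodesic is appended to $T$ as a block with cell $\Theta$. It has length at least $3p$ by Lemma~\ref{lem:siege}, and (T1) holds by the choice of $a$. There are two possibilities.
\begin{itemize}
\item If $c$ is a gate of the robber's current vertex, then a pursuit begins. Its edge $e$ is the first edge of a geodesic witnessing this.
\item Otherwise $c$ is an inner vertex of a slide. As $\rho\geq13$, Corollary~\ref{cor:gate}(iii) provides a cell $\Theta'\neq\Theta$ that satisfies (a), and a siege of $\Theta'$ begins at once.
\end{itemize}

We still have to check that the deletion at the start of a siege leaves a trail. By Lemma~\ref{lem:trail}(i), it removes at most $p(\Theta_I)$ edges from the last block $I$. This happens to each block at most once, because a new block is appended before the next deletion. So every block $I$ keeps length at least $2p(\Theta_I)$ forever. Conditions (T1)--(T3) pass to initial subwalks. The strategy is therefore well defined.

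\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
By Lemma~\ref{lem:lower} it remains to show that the above strategy wins. We claim that $|T|\leq4d(v,r)$ after every update. During a pursuit this is Lemma~\ref{lem:trail}(ii). During a siege, apply that lemma to $T$ extended by a block from $a$ to the current gate, which has length at least $3p$ by Lemma~\ref{lem:siege}.

Every siege ends and adds a block, and no block ever disappears. By the claim, only finitely many sieges can therefore take place between two consecutive moves. If there are infinitely many sieges in total, then the number of blocks tends to infinity. If not, then the play ends in a permanent pursuit, in which $T$ gains a link in every round. In both cases $|T|\to\infty$, and hence $d(v,r)\to\infty$. So the cops win for every $R$.
\end{proof}

\section{Applications of linear webs}\label{sec:appl}

We treat the three classes of Theorem~\ref{main:dichotomy} in turn. Since virtually cyclic groups are hyperbolic, the three results below imply that theorem.

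\subsection{Groups that satisfy a law}

An infinite, finitely generated group is \emph{wide} if none of its asymptotic cones has a cut point. Dru\c{t}u and Sapir \cite[Section~6]{DS} proved that a finitely generated group that satisfies a non-trivial law is wide or virtually cyclic.

\begin{cor}\label{cor:wide}
Every wide group has infinite strong cop number. In particular, this holds for every finitely generated group that satisfies a non-trivial law and is not virtually cyclic.
\end{cor}

\begin{proof}
By Theorem~\ref{main:webs} it suffices to show that a cone $Y$ of a wide group is one-ended. If not, there is an $r$ such that for every integer $k>r$ some points $y_k,z_k\notin B(o,k)$ cannot be joined outside $B(o,r)$. Moving them towards $o$ along geodesics, we may assume that both are at distance $k$ from $o$.

Let $Y'$ be an asymptotic cone of $Y$ with scaling factors $k$. It is again a cone of the group \cite[Section~3]{DS}. So some path in $Y'$ joins $(y_k)$ to $(z_k)$ and keeps a distance $\varepsilon>0$ from $o$. Choose finitely many points along it with consecutive distances less than $\varepsilon/2$, and join their $k$-th representatives by geodesics in $Y$. For suitable large $k$ this gives a $y_k$--$z_k$ path outside $B(o,r)$, a contradiction.
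\end{proof}

\subsection{Amenable groups}

Corollary~\ref{cor:wide} covers the groups of polynomial growth. If the growth is faster, then the geodesics from a vertex spread out so much that a few cops cannot block many of them. A F\o lner set then takes the place of a web.

\begin{thm}
Every finitely generated amenable group $\Gamma$ that is not virtually cyclic has infinite strong cop number.
\end{thm}

\begin{proof}
If $\Gamma$ has polynomial growth, then it is virtually nilpotent by Gromov's theorem \cite{Gro81}, and Corollary~\ref{cor:wide} applies. So assume that it does not. Let $V(t)$ be the size of a ball of radius $t$, and let $n$ be the number of cops. Then $V(5k)\geq4nV(4k)$ for infinitely many $k$. Given $\sigma$, the robber chooses $\psi:=20\sigma$. Given $\rho$, he fixes such a $k$ with $k>\max\{4\sigma,2\rho\}$.

By amenability there is a finite non-empty set $F\subseteq\Gamma$ with at least $\frac34V(5k)|F|$ ordered pairs at distance at most $5k$. As long as possible, delete from $F$ a vertex $x$ with $|F\cap B(x,5k)|\leq V(5k)/4$. Each deletion destroys at most $V(5k)/2$ such pairs, so $F$ never becomes empty. We end with
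\[
|F\cap B(x,5k)|>nV(4k)\quad\text{for all } x\in F.
\]
Thus at any time, each $x\in F$ is within $5k$ of some $y\in F$ that is more than $4k$ away from all cops. The robber chooses $R$ with $F\subseteq B(v,R)$ and starts at such a vertex $y$.

Suppose that it is his turn and that he is at $x\in F$, at distance at least $3k$ from all cops. He runs to a vertex $y$ as above along a geodesic. If some cop were within $k$ of a vertex $w$ of this geodesic at the start, then $d(x,w)\geq2k$, and so that cop would be within $4k$ of $y$. Hence there is no such cop. Until his first turn after arriving, each cop moves at most $k/4+\sigma\leq k/2$. So he is not captured, and he is again at distance at least $3k$ from all cops.
\end{proof}

\subsection{Groups with simply connected cones}

Papasoglu \cite{Pap} proved that all asymptotic cones of a group with an at most quadratic Dehn function are simply connected. A finitely generated group is hyperbolic if and only if all its cones are real trees \cite{Gro93}.

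\begin{thm}
If an asymptotic cone $Y$ of a connected graph $G$ is simply connected but not a real tree, then $G$ has linear webs of every order. In particular, every non-hyperbolic group with an at most quadratic Dehn function has infinite strong cop number.
\end{thm}

\begin{proof}
A geodesic space that is not a real tree contains a simple closed curve. So there is a continuous map $g\colon[0,1]^2\to Y$ that is injective on the boundary. The images of opposite sides are at least $\delta$ apart, for some $\delta>0$. Let $u(z)$ be the distance from $g(z)$ to the image of the bottom side.

Take $N$ disjoint open intervals in $(0,\delta)$. The preimage of each under $u$ is open and contains a level set of $u$, which separates the bottom of the square from the top. Hence it contains a path from the left side to the right side. The images of these $N$ paths under $g$ are pairwise disjoint, and we take them as rows. In the same way we obtain $N$ disjoint columns from paths that join the bottom to the top. Every row meets every column, since the corresponding paths meet in the square. Now apply Propositions~\ref{prop:lift} and~\ref{prop:robber}.
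\end{proof}

Our groups $\Gamma_m$ are given by infinite presentations, and Theorem~\ref{main:dichotomy} does not cover all finitely presented groups. We leave the following open.

\begin{prob}
Does every finitely presented group have strong cop number $1$ or $\infty$?
\end{prob}

\end{document}
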